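\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\HSp}{HSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Her}{Her}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gL}{\mathfrak{g}}
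\newcommand{\kL}{\mathfrak{k}}
\newcommand{\tL}{\mathfrak{t}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Stable multiplicity of Lyapunov exponents]{Stable multiplicity and vanishing of Lyapunov exponents for quasi-periodic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that simple Lyapunov spectrum is not dense among smooth or analytic quasi-periodic Hermitian-symplectic cocycles, even for Schr\"odinger operators on a strip. This answers the Hermitian case of a question of D.~Xu. For every complex simple Lie group of adjoint type, we also construct open sets of quasi-periodic cocycles whose exponents all vanish.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasi-periodic cocycle} consists of an ergodic translation $x\mapsto x+\alpha$ of the torus $\T^n=\R^n/\Z^n$ and a continuous map $A:\T^n\to G$, where $G\leq \GL_d(\C)$ is a closed subgroup. Its iterates are
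\[
A^{(N)}(x):=A(x+(N-1)\alpha)\cdots A(x+\alpha)A(x)
\]
and its \emph{Lyapunov exponents} $L_1(A)\geq\dots\geq L_d(A)$ are
\[
L_j(A):=\lim_{N\to\infty}\frac1N\int_{\T^n}\log\sigma_j\big(A^{(N)}(x)\big)\,dx,
\]
where $\sigma_1\geq\dots\geq\sigma_d$ denote singular values. The Lyapunov spectrum is \emph{simple} if these numbers are distinct. We regard $\alpha$ as fixed and refer to $A$ itself as the cocycle.

Over a random or hyperbolic base, coincidences between exponents are fragile. Gol'dsheid--Margulis~\cite{GM} proved simplicity for Zariski dense random products, and Bonatti--Viana~\cite{BV} proved it for typical fiber bunched cocycles. Viana~\cite{V} showed that the top exponent is typically positive, and this was extended to the non-compact classical semisimple groups in~\cite{BBCMVX}.

Some of this survives over an arbitrary non-periodic base. Avila~\cite{A} proved that positive exponents are dense among $\SL_2(\R)$ cocycles in all the usual regularity classes. D.~Xu~\cite{X} proved the same for the top exponent of cocycles with values in $\Sp_{2d}(\R)$ or in the \emph{Hermitian-symplectic group}
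\[
\HSp_{2d}:=\left\{g\in\GL_{2d}(\C): g^*\begin{pmatrix}0&I\\-I&0\end{pmatrix}g=\begin{pmatrix}0&I\\-I&0\end{pmatrix}\right\},
\]
and for Schr\"odinger operators on a strip. In~\cite[Section 1.3]{X} he asked whether simple spectrum is also dense for symplectic or Hermitian-symplectic cocycles, and he raised the same problem for the special linear groups. For quasi-periodic cocycles, Duarte--Klein~\cite{DK} gave sufficient conditions for positivity and for simplicity.

In this paper we show that the answer is negative for $\HSp_{2d}$ with $d\geq 2$ and for $\SL_d(\C)$ with $d\geq3$, already over translations of tori. A vector $\alpha\in\R^n$ is \emph{Diophantine with exponent $\tau>0$} if there exists $\gamma>0$ such that
\[
\abs{e^{2\pi i\langle k,\alpha\rangle}-1}\geq\gamma\abs{k}^{-\tau}\quad\text{for all }k\in\Z^n\setminus\{0\}.
\]
When $\tau>n$, almost every $\alpha$ has this property.

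\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:mult}
Suppose that $\alpha\in\R^n$ is Diophantine with exponent $\tau$, $r>2\tau+n$ is an integer, and $m\geq2$. Let $G$ be one of the following groups:
\begin{enumerate}
\item $\HSp_{2d}$ or $\Sp_{2d}(\C)$ with $d\geq m$,
\item $\SL_d(\C)$ with $d>m$, or
\item $\PSp_{2d}(\R)$ or $\PSL_{2d}(\R)$ with $d\geq2$ and $m=2$.
\end{enumerate}
Then there is a non-empty open subset of $C^r(\T^n,G)$ on which
\[
L_1=\dots=L_m>L_{m+1}.
\]
\end{theorem}

In case (3) the elements of $G$ are matrices up to sign, so their singular values are still defined.

The phenomenon persists in the much smaller class of Schr\"odinger cocycles. Let $\Her_d$ be the space of Hermitian $d$-by-$d$ matrices. A potential $V:\T^n\to\Her_d$ defines operators on $\ell^2(\Z,\C^d)$ by
\[
(H_xu)_j=u_{j+1}+u_{j-1}+V(x+j\alpha)u_j,
\]
and their transfer matrices at energy $E\in\R$ form the cocycle
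\[
S_{E,V}:=\begin{pmatrix}EI-V&-I\\ I&0\end{pmatrix}:\T^n\to\HSp_{2d}.
\]

\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:schr}
Let $\alpha$, $r$, and $m$ be as in Theorem~\ref{thm:mult}. If $d\geq5m$ and $R\geq2$, then there is a non-empty open set of potentials $V\in C^r(\T^n,\Her_d)$ such that
\[
L_1(S_{E,V})=\dots=L_m(S_{E,V})\quad\text{for all }E\in[-R,R].
\]
For these potentials, $[-R,R]$ meets the spectrum of every $H_x$.
\end{theorem}

It can even happen that all the exponents vanish on an open set. A complex simple Lie group has \emph{adjoint type} if it is connected and has trivial center. We view such a group as a matrix group through its adjoint representation.

\begin{theorem}[see Section~\ref{sec:weyl}]\label{thm:zero}
Let $\alpha$ and $r$ be as in Theorem~\ref{thm:mult}. Suppose that $G$ is a complex simple Lie group of adjoint type, and that either $n\geq\operatorname{rank}G$ or $G=\PGL_m(\C)$. Then there is a non-empty open subset of $C^r(\T^n,G)$ consisting of cocycles with bounded iterates. In particular, all their Lyapunov exponents vanish. If $G$ has type $G_2$, $F_4$, or $E_8$, then these cocycles are homotopic to a constant.
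\end{theorem}

\begin{remark}\label{rem:scope}\
\begin{enumerate}
\item Each of our open sets contains a trigonometric polynomial. So the three theorems also hold in the smooth, Gevrey, and analytic classes.
\item The proof of Theorem~\ref{thm:zero} applies to many real forms, for instance $\SO_0(4k,1)$. For compact forms it gives open sets of non-ergodic skew products, see Remark~\ref{rem:real}. In contrast, Eliasson~\cite{E} showed that generic $\SO(3)$ skew systems near the constant ones are uniquely ergodic.
\item Our results do not cover $\Sp_{2d}(\R)$ and $\SL_d(\R)$ themselves. The cocycles in case (3) of Theorem~\ref{thm:mult} lift only to anti-periodic matrix functions.
\end{enumerate}
\end{remark}

For analytic cocycles with one frequency, no arithmetic condition is needed. Let $C^\omega_h$ denote the Banach algebra of $1$-periodic functions which are continuous on $\{\abs{\operatorname{Im}x}\leq h\}$ and holomorphic in its interior.

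\begin{theorem}[see Section~\ref{sec:proofs}]\label{thm:analytic}
If $n=1$, $\alpha$ is irrational, and $h>0$, then Theorem~\ref{thm:schr} and cases (1) and (2) of Theorem~\ref{thm:mult} hold with $C^\omega_h$ in place of $C^r$.
\end{theorem}

\subsection{Outline of the proofs}
Two cocycles $A,A':\T^n\to G$ are \emph{conjugate} if there is a continuous map $D:\T^n\to G$ with $A'(x)=D(x+\alpha)A(x)D(x)^{-1}$. The main step is to find cocycles whose conjugacy class contains an open set.

\begin{definition}\label{def:red} Suppose that $A\in C^r(\T^n,G)$.
\begin{enumerate}
\item $A$ is \emph{locally rigid} if every cocycle in some neighborhood of $A$ in $C^r(\T^n,G)$ is conjugate to $A$.
\item $A$ is \emph{virtually reducible} if there are a $C^r$ map $B:\R^n\to G$, a homomorphism $\chi:\Z^n\to G$ with finite image, and an element $c\in G$ such that
\[
B(x+k)=B(x)\chi(k)\quad\text{and}\quad A(x)=B(x+\alpha)\,c\,B(x)^{-1}
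\]
for all $x\in\R^n$ and $k\in\Z^n$. In this case we call $H:=\langle\chi(\Z^n),c\rangle$ a \emph{holonomy group} of $A$.
\end{enumerate}
\end{definition}

The periodicity of $A$ forces $c$ to commute with $\chi(\Z^n)$, so $H$ is Abelian.

\begin{theorem}[see Section~\ref{sec:rigidity}]\label{thm:char}
Let $\alpha$ and $r$ be as in Theorem~\ref{thm:mult}. Suppose that $G\leq\GL_d(\C)$ is a connected complex semisimple group and $A\in C^r(\T^n,G)$ is virtually reducible with a relatively compact holonomy group $H$. Then the following are equivalent:
\begin{enumerate}
\item the centralizer of $H$ in $G$ is finite,
\item $A$ is locally rigid,
\item every cocycle near $A$ has bounded iterates, and
\item every cocycle near $A$ has all its Lyapunov exponents equal to zero.
\end{enumerate}
\end{theorem}

The implication $(1)\Rightarrow(2)$ is proved by Moser's iteration~\cite{M}, whose use for cocycles goes back to Dinaburg--Sinai~\cite{DS}; see also~\cite{K}. Ordinarily the mean of the perturbation cannot be removed. It changes the constant $c$ at each step and so leads to resonances. Condition (1) lets us remove the mean as well, and then $c$ never changes.

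Our rigid cocycles come from Weyl groups. Commuting elements with small centralizer are a classical subject, see~\cite{BFM}. For $G=\PGL_m(\C)$ the example is the class of
\begin{equation}\label{eq:Um}
U_m(x):=\begin{pmatrix}0&e^{2\pi ix_1}\\ I_{m-1}&0\end{pmatrix}.
\end{equation}
This matrix is familiar from the stable bundles of degree one on an elliptic curve~\cite{At}, and from $q$-difference equations with fractional slope, whose local analytic classification for Diophantine $\abs{q}=1$ is due to Di Vizio~\cite{DV}. In the terminology of Avila--Jitomirskaya--Sadel~\cite{AJS}, it has non-integral acceleration. For Theorem~\ref{thm:analytic} we replace the iteration by a short deduction from their results.

Finally, we show that a singular matrix function of rank $m$ modeled on $U_m$ forces a top exponent of multiplicity $m$ on every nearby cocycle. It then remains to obtain such a function as a limit of rescaled cocycles in each of the classes above.

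\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains notation and an estimate on Fourier norms. We prove Theorem~\ref{thm:char} in Section~\ref{sec:rigidity} and Theorem~\ref{thm:zero} in Section~\ref{sec:weyl}. Section~\ref{sec:singular} studies cocycles near a singular limit, and Section~\ref{sec:proofs} contains the proofs of the remaining theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Matrices are given the operator norm. The Lie algebra of a closed subgroup $G\leq\GL_d(\C)$ is denoted by $\gL$ and is regarded as a real subspace of the space $M_d(\C)$ of all $d$-by-$d$ matrices. If $H\leq G$, then $\gL^H$ is the set of vectors fixed by $\Ad(H)$. Since $G$ is closed, the matrix logarithm maps a neighborhood of the identity in $G$ into $\gL$.

\subsection{Lyapunov exponents}
We use the following standard facts. The third is a consequence of Oseledets' theorem.

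\begin{observation}\label{obs:exp}\
\begin{enumerate}
\item Multiplying a cocycle by a continuous function $\varphi:\T^n\to\C\setminus\{0\}$ adds $\int\log\abs{\varphi}$ to every exponent.
\item If the images in $\PGL_d(\C)$ of the iterates of $A$ lie in a compact set, then every exponent of $A$ equals $\frac1d\int\log\abs{\det A}$.
\item If $A$ preserves a continuous subbundle, then its exponents, with multiplicity, are those of the restriction together with those of the quotient.
\end{enumerate}
\end{observation}

\subsection{Fourier norms}\label{sec:norms}
Fix an integer $q\geq1$. Given a continuous $q\Z^n$-periodic map $F:\R^n\to M_d(\C)$ with Fourier series $\sum_{k\in\Z^n}\widehat F(k)e^{2\pi i\langle k,x\rangle/q}$, and given $s\geq0$, define
\[
\norm{F}_s:=\sum_{k\in\Z^n}(1+\abs{k})^s\big\|\widehat F(k)\big\|.
\]
Then $\norm{F}_0$ dominates the supremum norm. If $r>s+n$, then $\norm{F}_s$ is at most a constant multiple of the $C^r$ norm. Since $1+\abs{k_1+\dots+k_p}\leq p\max_i(1+\abs{k_i})$, we have
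\begin{equation}\label{eq:prod}
\norm{F_1\cdots F_p}_0\leq\prod_i\norm{F_i}_0,\qquad
\norm{F_1\cdots F_p}_s\leq p^s\sum_i\norm{F_i}_s\prod_{j\neq i}\norm{F_j}_0.
\end{equation}

\begin{lemma}\label{lem:bch}
For every $s\geq0$ there are $C,\eta>0$ with the following property. If $a:=\sum_{i=1}^3\norm{X_i}_0\leq\eta$ and $b:=\sum_{i=1}^3\norm{X_i}_s$, then
\[
\mathcal R:=\log\left(e^{X_1}e^{X_2}e^{X_3}\right)-X_1-X_2-X_3
\]
satisfies $\norm{\mathcal R}_0\leq Ca^2$ and $\norm{\mathcal R}_s\leq Cab$.
\end{lemma}

\begin{proof}
Expand $\mathcal R$ as a power series in three non-commuting variables. All terms have degree $p\geq2$. The sum of the absolute values of the coefficients in degree $p$ is at most the coefficient of $t^p$ in $-\log(2-e^{3t})$, which grows at most exponentially in $p$. By~\eqref{eq:prod}, a monomial $M$ of degree $p$ has $\norm{M}_0\leq a^p$ and $\norm{M}_s\leq p^{s+1}a^{p-1}b$. Summing over $p$ proves the lemma.
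\end{proof}

\section{The local rigidity theorem}\label{sec:rigidity}

We first prove a rigidity criterion which holds for every closed subgroup, and then deduce Theorem~\ref{thm:char}.

\begin{theorem}\label{thm:rigid}
Suppose that $\alpha\in\R^n$ is Diophantine with exponent $\tau$, $r>2\tau+n$ is an integer, and $G\leq\GL_d(\C)$ is closed. If $A\in C^r(\T^n,G)$ is virtually reducible with a finite holonomy group $H$ and $\gL^H=\{0\}$, then $A$ is locally rigid.
\end{theorem}

Until the end of the proof, fix $B$, $\chi$, and $c$ as in Definition~\ref{def:red}. Also fix $s$ with $2\tau<s<r-n$, and use the norms of Section~\ref{sec:norms} with $q=\abs{H}$.

Call a map $F$ on $\R^n$ \emph{equivariant} if
\[
F(x+k)=\chi(k)^{-1}F(x)\chi(k)\quad\text{for all }x\in\R^n,\ k\in\Z^n.
\]
Such a map is $q\Z^n$-periodic. Let $\Ec$ be the real vector space of continuous equivariant maps $F:\R^n\to\gL$ with $\norm{F}_s<\infty$.

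For $N\geq1$ let $\Pi_NF$ be the sum of the Fourier modes of $F$ with $\abs{k}\leq N$. The operator $\Pi_N$ is convolution with a real function, so it preserves $\Ec$. Since $c$ commutes with $\chi(\Z^n)$, the operator
\[
(\Lc Y)(x):=c^{-1}Y(x+\alpha)c-Y(x)
\]
preserves $\Ec$ and $\Pi_N\Ec$.

\begin{lemma}\label{lem:linear}
There is $C>0$ such that, for every $N\geq1$, the operator $\Lc$ is a bijection of $\Pi_N\Ec$ and
\[
\norm{Y}_t\leq CN^\tau\norm{\Lc Y}_t\quad\text{for all }Y\in\Pi_N\Ec\text{ and }t\geq0.
\]
\end{lemma}

\begin{proof}
On the $k$-th Fourier coefficient, $\Lc$ acts as $D_k-1$, where
\[
D_k:=e^{2\pi i\langle k,\alpha\rangle/q}\Ad(c^{-1}).
\]
As $c^q=1$, we have $D_k^q=e^{2\pi i\langle k,\alpha\rangle}$. So for $k\neq0$,
\[
(D_k-1)^{-1}=\frac{1+D_k+\dots+D_k^{q-1}}{e^{2\pi i\langle k,\alpha\rangle}-1},
\]
and the norm of this operator is at most a constant multiple of $\abs{k}^\tau$.

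The remaining coefficient $\widehat Y(0)$ is the mean of $Y$. By equivariance it lies in $\gL^{\chi(\Z^n)}$. This space is preserved by $D_0-1$, and the kernel of $D_0-1$ on it is $\gL^H=\{0\}$. So $\|\widehat Y(0)\|$ is at most a constant multiple of $\|(D_0-1)\widehat Y(0)\|$.

This proves the estimate. In particular $\Lc$ is injective on the finite dimensional space $\Pi_N\Ec$, and hence bijective.
\end{proof}

\begin{lemma}\label{lem:step}
There is $C_1>0$ with the following property. If $F\in\Ec$, $N\geq1$, and $C_1N^\tau\norm{F}_0\leq1$, then there are $Y,F'\in\Ec$ such that
\[
e^{-Y(x+\alpha)}\,c\,e^{F(x)}e^{Y(x)}=c\,e^{F'(x)}
\]
and
\begin{enumerate}
\item $\norm{Y}_0\leq C_1N^\tau\norm{F}_0$,
\item $\norm{F'}_0\leq N^{-s}\norm{F}_s+C_1N^{2\tau}\norm{F}_0^2$,
\item $\norm{F'}_s\leq\left(1+C_1N^{2\tau}\norm{F}_0\right)\norm{F}_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in\Pi_N\Ec$ solve $\Lc Y=\Pi_NF$, and put $\widetilde Y(x):=c^{-1}Y(x+\alpha)c$. By Lemma~\ref{lem:linear} there is a constant $C$ such that
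\[
\|\widetilde Y\|_t+\norm{F}_t+\norm{Y}_t\leq CN^\tau\norm{F}_t\quad\text{for }t=0,s.
\]
So if $C_1$ is large enough, then
\[
F':=\log\left(e^{-\widetilde Y}e^Fe^Y\right)
\]
is defined and takes values in $\gL$, and Lemma~\ref{lem:bch} applies to it. The map $F'$ is equivariant and satisfies the required identity. Moreover,
\[
F'=F-\Lc Y+\mathcal R=(F-\Pi_NF)+\mathcal R
\]
where, for large $C_1$,
\[
\norm{\mathcal R}_0\leq C_1N^{2\tau}\norm{F}_0^2\quad\text{and}\quad\norm{\mathcal R}_s\leq C_1N^{2\tau}\norm{F}_0\norm{F}_s.
\]
The estimates follow, since $\norm{F-\Pi_NF}_0\leq N^{-s}\norm{F}_s$ and $\norm{F-\Pi_NF}_s\leq\norm{F}_s$.
\end{proof}

\begin{lemma}\label{lem:iterate}
There is $\delta>0$ such that for every $F\in\Ec$ with $\norm{F}_s\leq\delta$ there is a continuous equivariant map $P:\R^n\to G$ with
\[
P(x+\alpha)^{-1}\,c\,e^{F(x)}P(x)=c.
\]
\end{lemma}

\begin{proof}
Let $M:=2^{s+2}$. Since $s>2\tau$, we can choose $\delta>0$ such that
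\[
C_1M^2\delta\leq1\quad\text{and}\quad\prod_{j\geq0}\left(1+C_1M\delta\,2^{(2\tau-s)j}\right)\leq2.
\]
Put $F_0:=F$. We apply Lemma~\ref{lem:step} to $F_j$ with $N=2^j$ to obtain $Y_j$ and $F_{j+1}$, and check by induction that
\begin{equation}\label{eq:ind}
\norm{F_j}_0\leq M\delta\,2^{-sj}\quad\text{and}\quad\norm{F_j}_s\leq2\delta.
\end{equation}
This is clear for $j=0$. Suppose it holds up to the index $j$. Then $C_12^{\tau j}\norm{F_j}_0\leq C_1M\delta\leq1$, so the lemma applies. Part (2) gives
\[
\norm{F_{j+1}}_0\leq2\delta\,2^{-sj}+C_1M^2\delta^2\,2^{(2\tau-2s)j}\leq3\delta\,2^{-sj}\leq M\delta\,2^{-s(j+1)},
\]
and part (3) gives
\[
\norm{F_{j+1}}_s\leq\delta\prod_{i=0}^j\left(1+C_1M\delta\,2^{(2\tau-s)i}\right)\leq2\delta.
\]
This establishes~\eqref{eq:ind}.

By part (1), $\norm{Y_j}_0\leq C_1M\delta\,2^{(\tau-s)j}$, which is summable. So the maps $P_j:=e^{Y_0}\cdots e^{Y_j}$ and their inverses converge uniformly. The limit $P$ is continuous and equivariant, and takes values in the closed group $G$. Finally,
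\[
P_j(x+\alpha)^{-1}\,c\,e^{F(x)}P_j(x)=c\,e^{F_{j+1}(x)}\longrightarrow c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $A'\in C^r(\T^n,G)$ is close enough to $A$, then
\[
F(x):=\log\left(c^{-1}B(x+\alpha)^{-1}A'(x)B(x)\right)
\]
is an equivariant map to $\gL$ with small $C^r$ norm. Since $r>s+n$, we may assume that $\norm{F}_s\leq\delta$. Let $P$ be given by Lemma~\ref{lem:iterate} and define $D:=BPB^{-1}$. The equivariance of $P$ makes $D$ a $\Z^n$-periodic map, and
\begin{align*}
D(x+\alpha)^{-1}A'(x)D(x)&=B(x+\alpha)P(x+\alpha)^{-1}\,c\,e^{F(x)}P(x)B(x)^{-1}\\
&=B(x+\alpha)\,c\,B(x)^{-1}=A(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
$(1)\Rightarrow(2)$: The centralizer of $H$ has Lie algebra $\gL^H$, and it contains $H$ because $H$ is Abelian. So $\gL^H=\{0\}$ and $H$ is finite, and Theorem~\ref{thm:rigid} applies.

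$(2)\Rightarrow(3)$: The iterates $A^{(N)}(x)=B(x+N\alpha)c^NB(x)^{-1}$ are bounded, and this property is preserved by conjugacy.

$(3)\Rightarrow(4)$: Bounded iterates give $L_1\leq0$, and the exponents sum to zero since $G\leq\SL_d(\C)$.

$(4)\Rightarrow(1)$: Suppose that the centralizer of $H$ is infinite. It is an algebraic group, so $\gL^H\neq\{0\}$. Let $K$ be a maximal compact subgroup of $G$ containing $H$, with Lie algebra $\kL$. Then $\gL^H=\kL^H\oplus i\kL^H$, so there is a non-zero $Z\in\kL^H$. For $t>0$ define
\[
A_t(x):=B(x+\alpha)\,c\,e^{itZ}B(x)^{-1}.
\]
Since $Z$ commutes with $H$, this map is $\Z^n$-periodic and
\[
A_t^{(N)}(x)=B(x+N\alpha)c^Ne^{iNtZ}B(x)^{-1}.
\]
The matrix $iZ$ is non-zero, has trace zero, and is Hermitian for a $K$-invariant inner product. So it has a positive eigenvalue, and $L_1(A_t)>0$. Since $A_t\to A$ as $t\to0$, condition (4) fails.
\end{proof}

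\section{Cocycles associated to a Weyl group element}\label{sec:weyl}

In this section we construct locally rigid cocycles and prove Theorem~\ref{thm:zero}. Let $\alpha$ and $r$ be as in that theorem, and let $G$ be a complex simple group of adjoint type. Fix a maximal compact subgroup $K\leq G$ and a maximal torus $T\leq K$, with Lie algebra $\tL$ and Weyl group $W$.

Let $\Lambda\subset\tL$ be the kernel of $\exp:\tL\to T$. We normalize the roots $\beta\in\tL^*$ so that $\exp(v)$ acts on the root space of $\beta$ by $e^{2\pi i\beta(v)}$. Since $G$ has adjoint type, the lattice dual to $\Lambda$ is the root lattice $Q$.

\begin{lemma}\label{lem:w}
There is $w\in W$ such that $1-w$ is invertible on $\tL$ and $(1-w)Q$ contains no root.
\end{lemma}

\begin{proof}
If $-1\in W$, take $w=-1$. Every root belongs to a basis of $Q$, so no root lies in $2Q$. This leaves the types $A_{m-1}$, $D_k$ with $k$ odd, and $E_6$.

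In type $A_{m-1}$, take the cyclic permutation $e_j\mapsto e_{j+1}$. The homomorphism
\[
Q\to\Z/m\Z,\qquad\sum a_je_j\mapsto\sum ja_j,
\]
vanishes on $(1-w)Q$ because $\sum a_j=0$. It does not vanish on any root $e_i-e_j$.

In the other two types the roots are the shortest non-zero vectors of $Q$. So it suffices to find $w$ whose eigenvalues $\zeta$ all satisfy $\abs{1-\zeta}>1$, for then $1-w$ strictly lengthens every non-zero vector. In type $D_k$ with $k$ odd, take
\[
e_1\mapsto e_2,\qquad e_2\mapsto-e_1,\qquad e_j\mapsto-e_j\quad(j\geq3).
\]
This has $k-1$ sign changes, so it lies in $W$, and its eigenvalues are $\pm i$ and $-1$. In type $E_6$, take the product of Coxeter elements of three mutually orthogonal subsystems of type $A_2$. Its eigenvalues are primitive cube roots of unity.
\end{proof}

\begin{proposition}\label{prop:model}
Let $w$ satisfy Lemma~\ref{lem:w} and let $\dot w\in K$ represent $w$. Suppose that $\psi:\R^n\to\tL$ is a linear map with
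\begin{equation}\label{eq:gen}
\psi(\Z^n)+(1-w)\Lambda=\Lambda.
\end{equation}
Then the cocycle $A(x):=\exp(\psi x)\,\dot w$ is locally rigid in every closed subgroup of $G$ which contains $T$ and $\dot w$.
\end{proposition}

\begin{proof}
Since $\psi(\Z^n)\subset\Lambda$, the map $A$ is $\Z^n$-periodic. Define $b:=(1-w)^{-1}\psi$ and
\[
B(x):=\exp(bx),\qquad\chi(k):=\exp(bk),\qquad c:=\exp(-b\alpha)\,\dot w.
\]
Then $B(x+k)=B(x)\chi(k)$, and $\chi$ has finite image because $\Lambda$ has finite index in $(1-w)^{-1}\Lambda$. Further,
\[
B(x+\alpha)\,c\,B(x)^{-1}=\exp(bx-wbx)\,\dot w=A(x).
\]
So $A$ is virtually reducible, with holonomy group $H=\langle\chi(\Z^n),c\rangle$.

We claim that $\gL^H=\{0\}$. Suppose that $\chi(\Z^n)$ acts trivially on the root space of $\beta$. Then the functional $\beta':=\beta\circ(1-w)^{-1}$ is integral on $\psi(\Z^n)$. It is also integral on $(1-w)\Lambda$, so~\eqref{eq:gen} gives $\beta'\in Q$. But then
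\[
\beta=\beta'\circ(1-w)\in(1-w^{-1})Q=(1-w)Q,
\]
contrary to the choice of $w$. Hence $\gL^{\chi(\Z^n)}=\tL\otimes\C$. On this space $c$ acts as $w$, which fixes no non-zero vector. This proves the claim.

It follows that the centralizer of $H$ in $G$ is a zero-dimensional algebraic group. It contains $H$, so $H$ is finite. Since $B$, $\chi$, and $c$ take values in the group generated by $T$ and $\dot w$, Theorem~\ref{thm:rigid} completes the proof.
\end{proof}

\begin{corollary}\label{cor:Um}
For every $n\geq1$ and $m\geq 2$, the class of the cocycle $U_m$ in~\eqref{eq:Um} is locally rigid in $\PGL_m(\C)$.
\end{corollary}

\begin{proof}
Let $w$ be the cyclic permutation. Here $\Lambda=\Z^m/\Z(1,\dots,1)$, and $(1-w)\Lambda$ is the image of the vectors with coordinate sum zero. So $\psi(x)=x_1e_1$ satisfies~\eqref{eq:gen}. If $\dot w$ is the permutation matrix, then $\exp(\psi x)\dot w$ is the class of $U_m(x)$.
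\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
If $n\geq\operatorname{rank}G$, choose $\psi$ with $\psi(\Z^n)=\Lambda$ and apply Proposition~\ref{prop:model}. If $G=\PGL_m(\C)$, apply Corollary~\ref{cor:Um}. In both cases we obtain a locally rigid cocycle $A$ with values in $K$, whose entries are trigonometric polynomials. Every nearby cocycle is conjugate to $A$, and so has bounded iterates.

In types $G_2$, $F_4$, and $E_8$ the group $G$ is simply connected. The map $A$ is a product of a constant and the loops $x_j\mapsto\exp(x_j\psi e_j)$, so it is homotopic to a constant. The same is then true of nearby maps.
\end{proof}

\begin{remark}\label{rem:real}
When $n\geq\operatorname{rank}G$, Proposition~\ref{prop:model} gives the same conclusion for any real form containing $T$ and $\dot w$. With $w=-1$, this includes $\SO_0(4k,1)$, $\Sp(p,q)/\{\pm1\}$, and the split form of $G_2$. It also applies to $K$ itself. Since $A$ takes values in the normalizer of $T$, the skew product $(x,g)\mapsto(x+\alpha,A(x)g)$ on $\T^n\times K$ is not ergodic. By local rigidity, neither is the skew product of any nearby cocycle in $C^r(\T^n,K)$.
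\end{remark}

\section{Cocycles near a singular limit}\label{sec:singular}

For the rest of the paper we work in either of the following settings:
\begin{itemize}
\item[(D)] $\alpha\in\R^n$ is Diophantine with exponent $\tau$, and $\Bc=C^r(\T^n,\C)$ with $r>2\tau+n$;
\item[(A)] $n=1$, $\alpha$ is irrational, and $\Bc=C^\omega_h$.
\end{itemize}
Let $\Bc_{d,m}$ denote the space of $d$-by-$m$ matrices with entries in $\Bc$, with a norm which dominates the supremum of the operator norm. Multiplication and translation by $\alpha$ are bounded operations on these spaces. The goal of this section is the following result.

\begin{proposition}\label{prop:singular}
Suppose that $d>m\geq2$, $J\in\Bc_{d,m}$, $P\in\Bc_{m,d}$, and $PJ=I_m$. Define
\[
A_\infty(x):=J(x+\alpha)U_m(x)P(x).
\]
If $A\in\Bc_{d,d}$ is sufficiently close to $A_\infty$ and is invertible at every point of $\T^n$, then
\[
L_1(A)=\dots=L_m(A)>L_{m+1}(A).
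\]
\end{proposition}

In setting (A) we need a result of Avila--Jitomirskaya--Sadel. A cocycle is \emph{$k$-dominated} if it has a continuous invariant splitting whose first summand has rank $k$ and is expanded uniformly more than the second by some iterate.

\begin{theorem}[{Avila--Jitomirskaya--Sadel~\cite[Theorems 1.2, 1.3, and 1.5]{AJS}}]\label{thm:AJS}
Suppose that $\alpha\in\R$ is irrational and $U:\T\to\GL_m(\C)$ is real analytic. If $L_k(U)>L_{k+1}(U)$, then $U(\,\cdot+it)$ is $k$-dominated for all sufficiently small $t\neq0$.
\end{theorem}

\begin{lemma}\label{lem:equal}
If $U\in\Bc_{m,m}$ is sufficiently close to $U_m$, then $L_1(U)=\dots=L_m(U)$.
\end{lemma}

\begin{proof}
In setting (D), this follows from Corollary~\ref{cor:Um} and Observation~\ref{obs:exp}, because $U_m$ is unitary.

Now consider setting (A). We may assume that $U$ is invertible on the whole strip and that $\det U$, like $\det U_m$, has winding number one. For $\abs{t}<h$ define
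\[
f_k(t):=\sum_{j=1}^kL_j\big(U(\,\cdot+it)\big)\quad\text{and}\quad g_k(t):=f_k(t)-\frac kmf_m(t)\geq0.
\]
Each $f_k$ is convex, by subharmonicity, and $f_m(t)=\int_0^1\log\abs{\det U(x+it)}dx$ is affine with slope $-2\pi$. So $g_k$ is convex. By subadditivity,
\[
g_k(t)\leq\frac1m\int_0^1\log\frac{\norm{\wedge^kU^{(m)}(x+it)}}{\abs{\det U^{(m)}(x+it)}^{k/m}}\,dx.
\]
When $U=U_m$ the integrand vanishes, since $U_m^{(m)}(x+it)$ is $e^{-2\pi t}$ times a unitary matrix. So for $U$ close to $U_m$,
\begin{equation}\label{eq:small}
0\leq g_k(t)<\frac{\pi h}{2m}\quad\text{for all }k\text{ and all }\abs{t}\leq h/2.
\end{equation}

Suppose that $L_k(U)>L_{k+1}(U)$ for some $1\leq k<m$. By Theorem~\ref{thm:AJS}, there is $\abs{t_0}<h/4$ such that $U(\,\cdot+it_0)$ is $k$-dominated. Domination is an open condition, so $\wedge^kU$ has a dominating invariant line field on a thin annulus around $\operatorname{Im}x=t_0$. This line field is holomorphic, being locally a uniform limit of images of constant lines under the iterates. Holomorphic line bundles on an annulus are trivial, so $\wedge^kU$ acts on it by a nowhere vanishing $1$-periodic holomorphic function $\varphi$. Then
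\[
f_k(t)=\int_0^1\log\abs{\varphi(x+it)}dx
\]
near $t_0$, and hence $f_k'(t_0)\in2\pi\Z$. Therefore $\abs{g_k'(t_0)}\geq2\pi/m$. By convexity, one of the numbers $g_k(\pm h/2)$ is at least $(2\pi/m)(h/4)$. This contradicts~\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
Consider the Banach space $\mathcal Z:=\{Z\in\Bc_{d,m}:PZ=0\}$. For $(A,Z)$ near $(A_\infty,0)$ in $\Bc_{d,d}\times\mathcal Z$, the matrix function
\[
U_{A,Z}(x):=P(x+\alpha)A(x)\big(J(x)+Z(x)\big)
\]
is close to $U_m$ and hence invertible. So we can define a smooth map $\Phi$ with values in $\mathcal Z$ by
\[
\Phi(A,Z)(x+\alpha):=A(x)\big(J(x)+Z(x)\big)U_{A,Z}(x)^{-1}-J(x+\alpha).
\]
Since $P(J+Z)=I_m$, we have $U_{A_\infty,Z}=U_m$ and $\Phi(A_\infty,Z)=0$ for every $Z$. The implicit function theorem then gives $Z_A\in\mathcal Z$ with $\Phi(A,Z_A)=Z_A$, and $Z_A\to0$ as $A\to A_\infty$. Writing $J_A:=J+Z_A$ and $U_A:=U_{A,Z_A}$, we obtain
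\[
A(x)J_A(x)=J_A(x+\alpha)U_A(x).
\]

Thus the images of the injective maps $J_A(x)$ form an invariant subbundle of rank $m$, and the exponents of $A$ on it are those of $U_A$. By Lemma~\ref{lem:equal}, they all equal $\frac1m\int\log\abs{\det U_A}$. This number tends to zero as $A\to A_\infty$.

Any vector $v$ in the fiber over $x+\alpha$ is congruent to $v-J_A(x+\alpha)P(x+\alpha)v$ modulo the subbundle. So the quotient cocycle has norm at most
\[
\sup_{x\in\T^n}\norm{\big(I-J_A(x+\alpha)P(x+\alpha)\big)A(x)}.
\]
This tends to zero as $A\to A_\infty$, because $(I-JP)J=0$. So the exponents of the quotient tend to $-\infty$, and the proposition follows from Observation~\ref{obs:exp}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:mult}, \ref{thm:schr}, and~\ref{thm:analytic}}\label{sec:proofs}

The arguments below apply in both settings (D) and (A), so they also prove Theorem~\ref{thm:analytic}.

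\subsection{Proof of Theorem~\ref{thm:mult}}
In each case we give a family of cocycles $A_\lambda$ with values in $G$, such that a non-vanishing scalar multiple of $A_\lambda$ converges as $\lambda\to\infty$ to a function $A_\infty$ as in Proposition~\ref{prop:singular}. For a fixed large $\lambda$, that proposition and Observation~\ref{obs:exp} then give the conclusion on a neighborhood of $A_\lambda$.

\medskip
\noindent\underline{Case 1:} Let $g_\lambda:=\diag(\lambda U_m,I_{d-m})$. For $\HSp_{2d}$ and $\Sp_{2d}(\C)$ respectively, take
\[
A_\lambda:=\diag\left(g_\lambda,(g_\lambda^*)^{-1}\right)\quad\text{and}\quad A_\lambda:=\diag\left(g_\lambda,(g_\lambda^{\mathsf T})^{-1}\right).
\]
On $\T^n$ the entries are trigonometric polynomials, and $\lambda^{-1}A_\lambda\to\diag(U_m,0)$.

\medskip
\noindent\underline{Case 2:} Take
\[
A_\lambda:=\diag\left(\lambda U_m,\ (\lambda^m\det U_m)^{-1},\ I_{d-m-1}\right).
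\]
Again $\lambda^{-1}A_\lambda\to\diag(U_m,0)$.

\medskip
\noindent\underline{Case 3:} Let $\rho(x)$ be the rotation of $\R^2$ through the angle $\pi x_1$, and let $s(x):=\rho(x)\diag(1,-1)$. Write the symplectic space $\R^{2d}$ as the sum of $\R^4$ and $d-2$ copies of $\R^2$, and take
\[
A_\lambda:=\diag(\lambda s,\lambda^{-1}s)\oplus\rho\oplus\dots\oplus\rho.
\]
This matrix is symplectic because $s$ is orthogonal. It satisfies $A_\lambda(x+k)=(-1)^{k_1}A_\lambda(x)$, so it defines a cocycle with values in $\PSp_{2d}(\R)\leq\PSL_{2d}(\R)$.

Every nearby cocycle in either group lifts to a matrix function $A$ near $A_\lambda$ with the same symmetry. Then $e^{\pi ix_1}A(x)$ is $\Z^n$-periodic and has the same exponents. In the coordinates $(z,\bar z)$ on $\R^2\otimes\C$,
\[
e^{\pi ix_1}s(x)=e^{\pi ix_1}\begin{pmatrix}0&e^{\pi ix_1}\\ e^{-\pi ix_1}&0\end{pmatrix}=U_2(x).
\]
So after a constant change of basis, $\lambda^{-1}e^{\pi ix_1}A_\lambda\to\diag(U_2,0)$. \qed

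\subsection{Proof of Theorem~\ref{thm:schr}}
Here the singular limit must come from a Hermitian matrix function, although $U_m$ is not Hermitian. We will encode $U_m$ in the way the image of the potential at $x-\alpha$ projects to its image at $x$.

\begin{lemma}\label{lem:v}
There is a trigonometric polynomial $v:\T^n\to\C^5$ such that
\[
v(x)^*v(x)=1\quad\text{and}\quad v(x)^*v(x+j\alpha)=0\quad\text{for }j=\pm1,\pm2.
\]
\end{lemma}

\begin{proof}
A non-zero real linear functional on $\C^2$ restricts to the curve $\{(z,z^2):\abs{z}=1\}$ as a non-zero trigonometric polynomial with mean zero, and so takes both signs. Hence the origin is an interior point of the convex hull of this curve. Since $\alpha_1$ is irrational, the points $(e^{2\pi ik\alpha_1},e^{4\pi ik\alpha_1})$ with $k\in\Z$ are dense in the curve. So their convex hull also contains the origin.

By Carath\'eodory's theorem, there are integers $k_1,\dots,k_5$ and numbers $p_1,\dots,p_5\geq0$ with sum one such that $\sum_lp_le^{2\pi ijk_l\alpha_1}=0$ for $j=1,2$. Then $v(x):=\big(\sqrt{p_l}\,e^{2\pi ik_lx_1}\big)_{l=1}^5$ has the required properties.
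\end{proof}

Define $\iota(x):\C^m\to\C^5\otimes\C^m\subset\C^d$ by
\[
\iota(x):=v(x)\otimes I_m+v(x+\alpha)\otimes U_m(x+\alpha).
\]
When we expand $\iota(x)^*\iota(x-\alpha)$, three of the four terms vanish by Lemma~\ref{lem:v}, and the remaining one gives
\begin{equation}\label{eq:iota}
\iota(x)^*\iota(x-\alpha)=U_m(x).
\end{equation}
Let $V_0(x):=\iota(x)\iota(x)^*$, which is a trigonometric polynomial with values in $\Her_d$. Next define $J\in\Bc_{2d,m}$ and $P\in\Bc_{m,2d}$ by
\[
J(x):=\begin{pmatrix}\iota(x-\alpha)\\0\end{pmatrix}\quad\text{and}\quad P(x):=\begin{pmatrix}U_m(x)^{-1}\iota(x)^*&0\end{pmatrix}
\]
for $x\in\T^n$. Then $PJ=I_m$ by~\eqref{eq:iota}, and
\[
A_\infty(x):=J(x+\alpha)U_m(x)P(x)=\begin{pmatrix}V_0(x)&0\\0&0\end{pmatrix}.
\]

Let $\mathcal V_\lambda$ be the open set of potentials $V$ whose distance to $\lambda V_0$ in $\Bc_{d,d}$ is less than one. As $\lambda\to\infty$, we have $-\lambda^{-1}S_{E,V}\to A_\infty$ uniformly for $V\in\mathcal V_\lambda$ and $\abs{E}\leq R$. So if $\lambda$ is large, Proposition~\ref{prop:singular} shows that
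\[
L_1(S_{E,V})=\dots=L_m(S_{E,V})\quad\text{for all }V\in\mathcal V_\lambda\text{ and }\abs{E}\leq R.
\]

Finally, fix $V\in\mathcal V_\lambda$ and $x\in\T^n$. Since $V_0(x)$ has rank $m<d$, its kernel contains a unit vector $\xi$. Let $u\in\ell^2(\Z,\C^d)$ equal $\xi$ at the origin and vanish elsewhere. Then $\norm{H_xu}^2=2+\norm{V(x)\xi}^2\leq3$. As $H_x$ is self-adjoint, its spectrum meets $[-\sqrt3,\sqrt3]\subset[-R,R]$. \qed

\end{document}
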